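\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Yh}{\widehat Y}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\St}{St}
\title[Liouville's theorem for exponential polynomials]{Liouville's theorem and algebraic dependence on the zero sets of exponential polynomials}
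\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that every bounded holomorphic function on an irreducible
component of a hypersurface $\sum_jP_je^{Q_j}=0$ in $\C^n$ is constant.
Here $P_j$ and $Q_j$ are arbitrary polynomials, and no periodicity,
smoothness or Diophantine condition is imposed. This answers, for all
exponential polynomials, the question that Demailly settled for the curve
$e^x+e^y=1$. In two variables we also show that holomorphic functions of
polynomial growth on such a curve are algebraic of bounded degree, unless
the exponents reduce to polynomials in a single polynomial. The proof
combines a residue formula for rapidly decaying forms on the curve with a
cellular resolution of the canonical sheaf of a hypersurface in a torus.
\end{abstract}
\maketitle

\section{Introduction}

An exponential polynomial on $\C^n$, $n\ge2$, is a finite sum
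\begin{equation}\label{eq:F}
 F(z)=\sum_j P_j(z)e^{Q_j(z)},\qquad P_j,Q_j\in\C[z_1,\dots,z_n].
\end{equation}
The symbols of differential-difference operators with constant
coefficients are of this form, with linear exponents $Q_j$. Liouville's
theorem holds on every irreducible algebraic variety. We ask whether it
also holds on the components of the transcendental hypersurface $\{F=0\}$.

The basic example is the curve
\begin{equation}\label{eq:model}
 e^x+e^y=1.
\end{equation}
It is the maximal abelian cover of the thrice-punctured sphere. It has
infinite genus and carries a Green function~\cite{LM}, so the argument
for parabolic surfaces does not apply. Answering a question of Rubel,
Demailly~\cite{Dem79} proved that bounded holomorphic functions
on~\eqref{eq:model} are constant. This curve is invariant under a lattice
of translations. Curves such as
\[
 e^x+e^y+e^{\sqrt2x+\pi y}=1
 \qquad\text{and}\qquad e^x+e^y+e^{xy}=x
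\]
have no such symmetry. A growth condition on $F$ cannot replace it:
Fatou--Bieberbach maps give entire functions of exponential type whose
zero curves are biholomorphic to bounded plane open sets
\cite[Corollary~3.9, Theorem~A and Proposition~4.1]{Frank}.

\medskip
\noindent\textbf{Main conclusion.}
Liouville's theorem holds on every irreducible component of the zero set
of every exponential polynomial.

\subsection*{Bounded holomorphic functions}

Write $Y_{\mathrm{reg}}$ for the set of smooth points of an analytic set
$Y$. The functions below need not extend holomorphically to the singular
points or to the other components of $\{F=0\}$.

\begin{theorem}\label{thm:liouville}
Let $F\not\equiv0$ be as in~\eqref{eq:F}, and let $Y$ be an irreducible
component of $\{F=0\}$. Every bounded holomorphic function on
$Y_{\mathrm{reg}}$ is constant.
\end{theorem}

We prove this in Section~\ref{sec:proof-liouville}. It follows that the
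image of $\{F=0\}$ under an arbitrary entire function is countable or
dense; see Corollary~\ref{cor:dense}.

\subsection*{Functions of polynomial growth}

Call an irreducible curve $Y\subset\C^2$ \emph{degenerate} if it lies in
the zero set of a nonzero exponential polynomial whose exponents all
belong to $\C[t]$ for one polynomial $t\in\C[x,y]$. Algebraic curves are
degenerate. A function $b$ has \emph{polynomial growth} if
$|b(z)|\le C(1+|z|)^a$ for some $C$ and $a$.

\begin{theorem}\label{thm:algebraic}
Let $n=2$, and let $Y$ be a nondegenerate irreducible component of
$\{F=0\}$. There is an integer $m_Y$ such that every holomorphic function
of polynomial growth on $Y_{\mathrm{reg}}$ is algebraic over $\C(x,y)$,
of degree at most $m_Y$.
\end{theorem}

We prove this in Section~\ref{sec:proof-algebraic}. The hypothesis cannot
be dropped: on the degenerate curve $y=e^x$, the function $e^{\sqrt2x}$
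has modulus $|y|^{\sqrt2}$ and is not algebraic. Nor can ``algebraic'' be
replaced by ``rational'': on $(e^x+e^y)^2=x$, the function $e^x+e^y$ is a
square root of $x$.

\subsection*{Background and related work}

Sibony and Wong~\cite{SW} proved Liouville's theorem for analytic sets
whose volume growth is close to that of algebraic sets. For the
curve~\eqref{eq:model}, Demailly~\cite{Dem79} used an $L^2$ extension
theorem and showed that holomorphic functions of polynomial growth are
restrictions of polynomials. On that one curve, his conclusion is sharper
than that of Theorem~\ref{thm:algebraic}. Lin~\cite{Lin} proved
Liouville's theorem for nilpotent covers of quasi-projective varieties.
This includes the periodic hypersurfaces $f(e^{z_1},\dots,e^{z_n})=0$,
but the method requires a group of deck transformations.

The question also arises from Zilber's conjecture~\cite{Zilber} that
every subset of $\C$ definable from addition, multiplication and
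exponentiation is countable or cocountable. A bounded open image of a
zero curve, both given by exponential terms, would refute it.
Frank~\cite[Section~7]{Frank} asks whether such an image can occur.
Theorem~\ref{thm:liouville} excludes this when the equation of the curve
has no nested exponentials, whatever entire function is used to form the
image. We do not treat equations with nested exponentials.

Several ingredients adapt known ideas. The complex in
Section~\ref{sec:proof-relations} is a cellular resolution in the sense
of Bayer and Sturmfels~\cite{BS}. Its cell decomposition is of the kind
introduced by Bondal and used by Hanlon, Hicks and Lazarev~\cite{HHL}.
The vanishing along its cells is a form of generic vanishing; compare
Green and Lazarsfeld~\cite{GL} and Budur~\cite{Budur}. Combining an
auxiliary polynomial with H\"ormander's estimates is Bombieri's
method~\cite{Bombieri}. Multipliers that compensate for small values of
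exponential polynomials appear in the work of Berenstein and
Yger~\cite{BY}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:forms} sets up coordinates and states two lemmas on
differential forms, one algebraic and one analytic.
Section~\ref{sec:fibres} uses them to show that a function of polynomial
growth satisfies an algebraic equation on a fibre of a suitable
polynomial. The two lemmas are proved in Section~\ref{sec:auxiliary}, and
Theorems~\ref{thm:liouville} and~\ref{thm:algebraic} in
Section~\ref{sec:main}. Section~\ref{sec:further} contains an application
and some questions.

\section{Coordinates and decaying forms}\label{sec:forms}

The letters $C$ and $K$ denote positive constants that may change from
line to line. We use three standard results throughout.

\smallskip
\noindent(A) \emph{Ax's theorem}~\cite{Ax}. If $h_1,\dots,h_N$ are
holomorphic on a connected Riemann surface and linearly independent over
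$\Q$ modulo constants, then $\C(h_1,\dots,h_N,e^{h_1},\dots,e^{h_N})$ has
transcendence degree at least $N+1$. In particular, exponentials of
rational functions with nonconstant differences on an irreducible
algebraic variety are linearly independent over its function field.

\smallskip
\noindent(P) A nonconstant $p\in\C[x,y]$ lies in $\C[t]$ for a polynomial
$t$ such that all but finitely many fibres of $t$ are irreducible, and
$\C[t]$ contains every polynomial $p'$ with $dp\wedge dp'=0$
\cite[Chapters~1 and~3]{Schinzel}.

\smallskip
\noindent(O) The structure $\R_{\mathrm{an}}$ is o-minimal and
polynomially bounded~\cite{DM}; \emph{definable} refers to this
structure. Thus the members of a definable family have a bounded number
of connected components, and hence of isolated points. A definable
nondecreasing function $\Xi:[2,\infty)\to\R$ satisfies $\Xi(R)\le R^K$.

\subsection{The exponents and the ambient surface}

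In Sections~\ref{sec:forms}--\ref{sec:auxiliary}, $Y\subset\C^2$ is a
nondegenerate irreducible component of the zero set of an exponential
polynomial. Put $\K=\C(x,y)$. Choose polynomials $q=(q_1,\dots,q_N)$,
linearly independent over $\Q$ modulo constants, and an irreducible
Laurent polynomial
\[
 f(z,w)=\sum_{m\in\Z^N}f_m(z)w^m,\qquad f_m\in\C[x,y],
\]
such that $f(z,e^{q(z)})=0$ on $Y$. We take $N$ minimal. Write
$T=(\C^*)^N$ and $q_m=\langle m,q\rangle$.

Since $Y$ is not algebraic, no $q_m$ with $m\ne0$ is constant on it.
By~(A), the graph of $e^q$ over $Y$ is Zariski dense in
$W=\{f=0\}\subset\C^2\times T$. Minimality of $N$ gives the following
property:
\begin{equation}\label{eq:minimal}
 \begin{gathered}
 \text{if $k<N$ and $m_1,\dots,m_k\in\Z^N$ are linearly independent,}\\
 \text{then $w^{m_1},\dots,w^{m_k}$ are algebraically independent over
 $\K$ on $W$.}
 \end{gathered}
\end{equation}

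By nondegeneracy and~(P), the map $q$ has generic rank two, so $N\ge2$.
It need not be proper. Let $Z$ be the normal affine surface whose
coordinate ring is the integral closure of $\C[q]$ in $\K$. Then
$\C^2\to Z$ is birational and $q:Z\to\C^N$ is finite. Let
$\zeta_1,\zeta_2$ be two generic \emph{real} linear combinations of the
$q_j$. Real linear forms are Zariski dense among complex ones, so Noether
normalization applies. After scaling, $\zeta:Z\to\C^2$ is finite and
\begin{equation}\label{eq:zeta}
 |\Rea\zeta|\le|\Rea q|,\qquad |q|\le C_0(1+|\zeta|).
\end{equation}
We use the coordinates $u=\zeta_1+i\zeta_2$ and $v=\zeta_1-i\zeta_2$.
They satisfy
\begin{equation}\label{eq:uv}
 2|\zeta|^2=|u|^2+|v|^2,\qquad 2|\Rea\zeta|=|u+\bar v|,\qquad
 \Rea(uv)=2|\Rea\zeta|^2-|\zeta|^2.
\end{equation}
Hence decay in $|\Rea\zeta|$ gives decay in every direction along a fibre
of $u$ or of $v$. All statements below remain valid with $u$ and $v$
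exchanged.

Choose $0\ne\Delta\in\C[u,v]$ so that $Z^0=\{\Delta\ne0\}$ is identified
with an open subset of the original $\C^2$, and $\zeta$ is unramified on
$Z^0$. To \emph{shrink} $Z^0$ means to replace $\Delta$ by a nonzero
multiple. Multiplying $f$ by a power of $\Delta$, we make the $f_m$
regular on $Z$. From now on $F=f(z,e^{q(z)})$, a nonzero holomorphic
function on $Z$, and $W$ is considered over $Z^0$.

Let $\Yh$ be the normalization of the closure of $Y\cap Z^0$ in $Z$. It
is a connected Riemann surface, and $\zeta:\Yh\to\C^2$ is proper. A
bounded holomorphic function on $Y_{\mathrm{reg}}$ defines one on $\Yh$.
If $b$ has polynomial growth, then $\Delta^kb$ is holomorphic on $\Yh$
and is $O((1+|\zeta|)^a)$, for suitable integers $k,a\ge0$.

\subsection{Forms attached to chambers}

The generic fibre $W_\K$ of $W\to\C^2$ has dimension $N-1$. Let $X$ be a
resolution over $\K$ of its closure in $(\mathbb P^1)^N$. We require that
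$X$ be unchanged over the smooth locus of $W_\K$, and that the divisors
$\dv w_j$ be supported on a simple normal crossing divisor. For
$s\in\R^N$, put
\[
 D_s=\sum_js_j\dv w_j=\sum_D\langle s,\gamma_D\rangle D,\qquad
 \mathcal L_s=\mathcal O_X(K_X+\lceil D_s\rceil),\qquad
 E_s=H^0(X,\mathcal L_s).
\]
Here $D$ runs over the components of the divisors $\dv w_j$, and
$\gamma_D\in\Z^N\setminus\{0\}$. We regard each $E_s$ as a $\K$-space of
rational $(N-1)$-forms. Then $w^mE_s=E_{s-m}$.

The hyperplanes $\langle s,\gamma_D\rangle\in\Z$ and $s_j\in\Z$ divide
$\R^N$ into relatively open polytopes, called \emph{cells}. Those of
dimension $N$ are called \emph{chambers}. The sheaf $\mathcal L_s$
depends only on the cell $\tau$ containing $s$, so we also write
$\mathcal L_\tau$ and $E_\tau$.

Every form $\eta$ satisfies $\sum_mf_mw^m\eta=0$. The next lemma breaks
this relation into relations among chambers that touch at a point.

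\begin{lemma}\label{lem:relations}
There are a chamber $\sigma_0$, a nonzero form $\eta_0\in E_{\sigma_0}$,
points $s^1,\dots,s^L\in\R^N$, and forms $\eta_{l,\sigma}\in E_\sigma$,
indexed by $1\le l\le L$ and the chambers $\sigma$, such that:
\begin{enumerate}
\item $\eta_{l,\sigma}=0$ unless $s^l\in\overline\sigma$;
\item $\sum_\sigma\eta_{l,\sigma}=0$ for each $l$;
\item $\sum_l\eta_{l,\sigma}=f_mw^m\eta_0$ if $\sigma=\sigma_0-m$ with
$m\in\Z^N$, and $\sum_l\eta_{l,\sigma}=0$ for all other $\sigma$.
\end{enumerate}
\end{lemma}

See Section~\ref{sec:proof-relations} for the proof.

\begin{example}
For~\eqref{eq:model}, $X$ is a line and $\mathcal L_s$ has degree
$-2+\lceil s_1\rceil+\lceil s_2\rceil+\lceil-s_1-s_2\rceil$. Take for
$\sigma_0$ the triangle $s_1,s_2>0$, $s_1+s_2<1$, and put
$\eta_0=dw_1/(w_1w_2)$. The triangles $\sigma_0$, $\sigma_0-(1,0)$ and
$\sigma_0-(0,1)$ meet at the origin, so $L=1$ suffices.
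\end{example}

\subsection{Restriction to the curve}

Put $\theta=\bigwedge_{j=1}^N(dw_j/w_j-dq_j)$. Let $\nabla_u,\nabla_v$ be
the lifts of $\partial_u,\partial_v$ to $Z^0\times T$ that are tangent to
all the graphs $w=ae^{q(z)}$, $a\in T$.

The function $\nabla_vf$ does not vanish identically on $W$. Otherwise
$\partial_vF$ would be a holomorphic multiple of $F$ near a general point
of $Y$. Since $u$ is nonconstant on $Y$, the function $F$ would then
vanish on an open set. Equivalently, $du\wedge\theta\not\equiv0$ on $W$.

For $\eta\in E_s$, define a rational function $\phi_\eta$ on $W$ and a
meromorphic form $\omega_\eta$ on $\Yh$ by
\begin{equation}\label{eq:omega}
 \eta\wedge du\wedge dv=\phi_\eta\,du\wedge\theta,\qquad
 \omega_\eta=\phi_\eta(z,e^{q(z)})\,du.
\end{equation}
The factors of $\theta$ vanish on the graph of $e^q$. Thus $\omega_\eta$
is the restriction of any local $1$-form $\beta$ with
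$\beta\wedge\theta=\eta\wedge du\wedge dv$, and the definition is
symmetric in $u,v$ up to sign. The map $\eta\mapsto\omega_\eta$ is
injective by Zariski density.

Given $\mathcal G\subset\R$, call a complex number \emph{good} if its
real part or its imaginary part belongs to $\mathcal G$.

\begin{lemma}\label{lem:multiplier}
Fix $\varepsilon>0$ and finitely many pairs $(\eta,s)$ with $s\in\Q^N$
and $\eta\in E_s$. There are a holomorphic function $\mu\not\equiv0$ on
$\Yh$ and a set $\mathcal G\subset\R$, whose complement has measure less
than $\varepsilon$, such that each $\mu\omega_\eta$ is holomorphic and
\[
 |\mu e^{\langle s,q\rangle}\omega_\eta|\le Ce^{\varepsilon|\zeta|}|du|
 \quad\text{where $u$ is good},\qquad
 |\mu e^{\langle s,q\rangle}\omega_\eta|\le Ce^{\varepsilon|\zeta|}|dv|
 \quad\text{where $v$ is good}.
\]
\end{lemma}

See Section~\ref{sec:proof-multiplier} for the proof. For fixed $\eta$,
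these bounds extend to convex combinations of the given points $s$. When
$s$ fills a ball, they give exponential decay in $|\Rea q|$.

\section{Residues and algebraic dependence on a fibre}\label{sec:fibres}

We first fix the parameters. Consider the pair $(\eta_0,\sigma_0)$ and
the finitely many pairs $(\eta_{l,\sigma},\sigma)$ with
$\eta_{l,\sigma}\ne0$. Let $s_\sigma$ be the barycentre of $\sigma$.
Choose $0<r_0<1$ so that each of these chambers contains the closed ball
of radius $r_0$ about its barycentre. When $\eta_{l,\sigma}\ne0$, choose
$s_{l,\sigma}\in\sigma$ with
\begin{equation}\label{eq:near}
 |s^l-s_{l,\sigma}|\le\frac{r_0}{16LC_0}.
\end{equation}
Choose $0<r\le r_0$ so that the closed $r$-neighbourhood of each segment
$[s_\sigma,s_{l,\sigma}]$ lies in $\sigma$. In each chamber, enclose the
ball and these neighbourhoods in a rational polytope.

Apply Lemma~\ref{lem:multiplier} to the vertices of these polytopes, with
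$\varepsilon<r/8$. We also take $\varepsilon$ so small that the open set
$v(\Yh)$ contains a set of good values of positive area.
By~\eqref{eq:zeta}, for $s$ on the segments,
\begin{equation}\label{eq:decay}
 |\mu e^{\langle s,q\rangle}\omega_\eta|
 \le Ce^{-r|\Rea\zeta|+\varepsilon|\zeta|}|du|
 \quad\text{where $u$ is good},
\end{equation}
and likewise for $v$. At $s=s_\sigma$, this holds with $r_0$ in place of
$r$.

\subsection{Admissible values and the residue formula}

Put $\Lambda(u_0)=\{p\in\Yh:u(p)=u_0\}$. After removing a countable set
from $\mathcal G$, the following hold for every good $u_0$, and
symmetrically for $v$. The curve $\{u=u_0\}\subset Z$ is smooth, and $F$
vanishes identically on none of its components. The set $\Lambda(u_0)$
consists of smooth points of $Y\cap Z^0$ at which $du\ne0$ and
$\mu\omega_{\eta_0}\ne0$.

For $z_0\in Z$, put $U(z_0)=\{z\in Z:|q(z)-q(z_0)|\le1\}$. The graphs
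\begin{equation}\label{eq:charts}
 w=w_0e^{q(z)-q(z_0)},\qquad z\in U(z_0),
\end{equation}
form a definable family with parameters $(z_0,w_0)\in Z\times T$. For
$\varrho\ge1$, the set $\{|\zeta|\le\varrho\}$ is covered by
$O(\varrho^{2N})$ sets $U(z_0)$. By~(O), uniformly in good $u_0$,
\begin{equation}\label{eq:count}
 \#\{p\in\Lambda(u_0):|\zeta(p)|\le\varrho\}\le C\varrho^{2N}.
\end{equation}

Choose open rectangles $Q_j$ with
$(-j,j)^2\subset Q_j\subset(-j-1,j+1)^2$ whose boundaries consist of good
values. Put $Y_j=\{p\in\Yh:u(p),v(p)\in Q_j\}$, a relatively compact
semianalytic open set. A meromorphic function on $\Yh$ is \emph{moderate}
if it is $O(j^K)$ on $\partial Y_j$ as $j\to\infty$, for some $K$. A good
value $u_0$ is \emph{admissible} if $1/(u-u_0)$ is moderate.

\begin{lemma}\label{lem:residue}
Almost every good value is admissible. Let $u_0$ be admissible, and let
$\omega$ be one of the forms $\mu e^{\langle s,q\rangle}\omega_\eta$
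in~\eqref{eq:decay}. If $g$ is holomorphic and moderate on $\Yh$, and has
polynomial growth in $|\zeta|$ on $\Lambda(u_0)$, then
\[
 \sum_{p\in\Lambda(u_0)}g(p)\frac{\omega}{du}(p)=0.
\]
\end{lemma}

\begin{proof}
The images under $u$ of the sets $U(z_0)\cap\{F=0,\ v\in\partial Q_j\}$
belong to one definable family. They have dimension at most one and
bounded diameter. By~(O) and Crofton's formula, they have bounded length
and a bounded number of components. Hence the $j^{-2N-2}$-neighbourhood
of $u(\partial Y_j)\setminus\partial Q_j$ has area $O(j^{-2})$. The
Borel--Cantelli lemma proves the first assertion.

By~\eqref{eq:uv} and~\eqref{eq:decay},
$\omega/du=O(e^{-3r|v|/8})$ on $\Lambda(u_0)$. The series therefore
converges absolutely, by~\eqref{eq:count}. Apply the residue theorem on
$Y_j$ to
\[
 \exp\Bigl(\frac{r(u-u_0)v}{4j}\Bigr)\frac{g\,\omega}{u-u_0}.
\]
Its residues are the terms of the series. For large $j$, we have
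$j/2\le|\zeta|\le2j$ on $\partial Y_j$. There~\eqref{eq:uv} gives
\[
 \Rea\frac{r(u-u_0)v}{4j}-r|\Rea\zeta|+\varepsilon|\zeta|
 \le-\Bigl(\frac r8-\varepsilon\Bigr)|\zeta|+O(1).
\]
By~\eqref{eq:count}, the integral of $|du|$ over the part of
$\partial Y_j$ where $u\in\partial Q_j$ is $O(j^{2N+1})$. The same holds
for $v$. The boundary integral thus tends to zero.
\end{proof}

\subsection{Cauchy transforms}

Fix an admissible $u_0$ and a component $\Gamma$ of the smooth affine
curve $\{u=u_0\}\subset Z$. Put $\Lambda=\Lambda(u_0)\cap\Gamma$.

The ring $\C[\Gamma]$ is a finite free $\C[v]$-module. Choose a basis
$a_i$, with dual basis $a_i^*$ for the trace form and discriminant
$\mathfrak d(v)$. The functions $\mathfrak da_i^*$ are regular. Also
$\mathfrak d\ne0$ on $\Lambda$, because $\zeta$ is unramified over
$\{\Delta\ne0\}$.

A function $c:\Lambda\to\C$ is \emph{null of rate $\lambda>0$} if
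$c=O(e^{-\lambda|v|})$ and $\sum_pc(p)a(p)=0$ for all $a\in\C[\Gamma]$.
For such $c$, define a meromorphic function on $\Gamma$ by
\begin{equation}\label{eq:cauchy}
 h_c(z)=\sum_{p\in\Lambda}c(p)\frac{k(z,p)}{v(z)-v(p)},\qquad
 k(z,p)=\sum_ia_i^*(z)a_i(p).
\end{equation}
If $z$ and $p$ lie in the same unramified fibre of $v$, then $k(z,p)$
equals $1$ for $z=p$ and $0$ otherwise. Thus $\mathfrak dh_c$ has at most
simple poles, all in $\Lambda$, and $h_c\,dv$ has residue $c(p)$ at $p$.

\begin{lemma}\label{lem:cauchy}
Let $c$ be null of rate $\lambda$. Let $\varphi$ be holomorphic on
$\Gamma$, with $\varphi=O(e^{\lambda'|v|})$ and $0\le\lambda'<\lambda$.
Then $\varphi c$ is null of rate $\lambda-\lambda'$, and
$h_{\varphi c}=\varphi h_c$.
\end{lemma}

\begin{proof}
Write $\varphi=\sum_i\varphi_i(v)a_i$, where
$\varphi_i=\operatorname{Tr}(\varphi a_i^*)$ is entire of exponential
type at most $\lambda'$. For $\lambda'<\lambda''<\lambda$, the Taylor
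polynomials of $\varphi_i$ are uniformly $O(e^{\lambda''|v|})$. Dominated
convergence gives $\sum_pc(p)\varphi(p)=0$. So $c$ annihilates every
holomorphic function of exponential type less than $\lambda$. Apply this
to $a\varphi$ with $a\in\C[\Gamma]$, and to the holomorphic function
\[
 p\longmapsto\frac{(\varphi(p)-\varphi(z))\,k(z,p)}{v(z)-v(p)}
\]
for fixed $z$ with $\mathfrak d(v(z))\ne0$.
\end{proof}

\subsection{An algebraic equation on the fibre}

\begin{proposition}\label{prop:fibre}
Let $g$ be holomorphic and moderate on $\Yh$, and suppose that
$g=O((1+|v|)^a)$ on $\Lambda$, where $a\ge0$. There are $e\le L$ and
$c_0,\dots,c_{e-1}\in\C[\Gamma]$ such that
\[
 g^e+\sum_{k<e}c_kg^k=0\quad\text{on }\Lambda,\qquad
 c_k=O\bigl((1+|v|)^{a(e-k)}\bigr)\quad\text{on }\Gamma.
\]
\end{proposition}

\begin{proof}
We may assume $\Lambda\ne\varnothing$. For each of our pairs
$(\eta,\sigma)$ and each $j\ge0$, put
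\[
 c(\eta,s,j)=g^j\mu e^{\langle s,q\rangle}\frac{\omega_\eta}{du}
 \Big|_\Lambda .
\]
A regular function on $\Gamma$ extends to a regular function on $Z$ that
vanishes on the other components of the fibre. By
Lemma~\ref{lem:residue}, $c(\eta,s,j)$ is therefore null of rate $r/4$
for $s$ on the segments $[s_\sigma,s_{l,\sigma}]$. At $s=s_\sigma$ it is
null of rate $r_0/4$. Define
\[
 H_\sigma(\eta,j)=e^{-\langle s,q\rangle}h_{c(\eta,s,j)}.
\]
Lemma~\ref{lem:cauchy}, applied to
$\varphi=e^{\langle s'-s,q\rangle}$ with $s'$ close to $s$, shows that
this function does not change as $s$ moves along the segments. The
residues of $H_\sigma(\eta,j)\,dv$ are the values of
$g^j\mu\omega_\eta/du$. By Lemma~\ref{lem:relations}(2), the functions
\[
 U_{l,j}=\mathfrak d\,e^{\langle s^l,q\rangle}
 \sum_\sigma H_\sigma(\eta_{l,\sigma},j)
\]
are holomorphic on $\Gamma$. Let $\mathbf U_j$ be the column with entries
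$U_{1,j},\dots,U_{L,j}$.

We first bound $\mathbf U_j$. By~\eqref{eq:count}, each interval
$[k,k+1]$, $k\ge1$, contains a radius $\varrho$ at distance at least
$k^{-2N}/C$ from all $|v(p)|$, $p\in\Lambda$. On $|v|=\varrho$, for large
$k$, formula~\eqref{eq:cauchy} gives
\[
 |h_{c(\eta,s,j)}|\le C\varrho^K\sup_\Lambda|g|^je^{-r|v|/8}
 \le C\varrho^K\bigl(C(1+j)^a\bigr)^j.
\]
Use this at $s=s_{l,\sigma}$. Then~\eqref{eq:near} and the maximum
principle give
\begin{equation}\label{eq:U}
 |\mathbf U_j|\le C\bigl(C(1+j)^a\bigr)^je^{r_0|v|/(8L)}
 \quad\text{on }\Gamma,
\end{equation}
with $C$ independent of $j$.

Next we compare linear relations among the $\mathbf U_j$ with relations
among the powers of $g$. We have $s_{\sigma_0-m}=s_{\sigma_0}-m$.
Evaluating at the barycentres and using Lemmas~\ref{lem:relations}(3)
and~\ref{lem:cauchy}, we obtain
\[
 \sum_le^{-\langle s^l,q\rangle}U_{l,j}
 =\mathfrak d\sum_mf_me^{q_m}H_{\sigma_0}(\eta_0,j)
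 =\mathfrak dF\,H_{\sigma_0}(\eta_0,j).
\]
Now $\mathfrak dF\not\equiv0$ on $\Gamma$, and $\mu\omega_{\eta_0}$ has
no zero on $\Lambda$. Cancelling $\mathfrak dF$ and taking residues, we
find that, for holomorphic $\varphi_k$ on $\Gamma$,
\begin{equation}\label{eq:down}
 \sum_k\varphi_k\mathbf U_k=0
 \quad\Longrightarrow\quad\sum_k\varphi_kg^k=0\text{ on }\Lambda.
\end{equation}
Conversely, if $\varphi_k=O(e^{r_0|v|/8})$, then Lemma~\ref{lem:cauchy}
at the barycentres gives
\begin{equation}\label{eq:up}
 \sum_k\varphi_kg^k=0\text{ on }\Lambda
 \quad\Longrightarrow\quad
 \sum_k\varphi_k\mathbf U_{k+j}=0\quad\text{for all }j\ge0.
\end{equation}

Let $e$ be minimal such that $\mathbf U_0,\dots,\mathbf U_e$ are linearly
dependent over the meromorphic functions on $\Gamma$. Then $e\le L$, and
$e\ge1$ by~\eqref{eq:down}. Choose $e$ rows in which
$\mathbf U_0,\dots,\mathbf U_{e-1}$ are independent. Let $\mathbf M_j$ be
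the matrix formed by these rows of
$\mathbf U_j,\dots,\mathbf U_{j+e-1}$. Cramer's rule gives
$\sum_{k\le e}\varphi_k\mathbf U_k=0$, where the $\varphi_k$ are minors
of size $e$, up to sign, and $\varphi_e=\det\mathbf M_0$.

By~\eqref{eq:U}, these minors are $O(e^{r_0|v|/8})$. Thus~\eqref{eq:down}
and~\eqref{eq:up} give $\mathbf M_j=\mathbf M_0\mathbf B^j$, where
$\mathbf B$ is the companion matrix of the monic polynomial with
coefficients $c_k=\varphi_k/\varphi_e$. By~\eqref{eq:U} again, its
spectral radius satisfies
\begin{equation}\label{eq:spr}
 \operatorname{spr}(\mathbf B)\le\|\mathbf M_0^{-1}\mathbf M_j\|^{1/j}
 \le Cj^a\Bigl(\frac{e^{r_0|v|/8}}{|\varphi_e|}\Bigr)^{1/j},
 \qquad j\ge1.
\end{equation}
We have $|c_k|\le\binom ek\operatorname{spr}(\mathbf B)^{e-k}$. Taking
$j$ large shows that $c_k$ has no poles.

The norm of $\varphi_e$ over the $v$-plane is a nonzero entire function
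of exponential type. By the minimum modulus theorem
\cite[Chapter~I]{Levin}, for every large $j$ there is
$\varrho\in[j,2j]$ such that $|\varphi_e|\ge e^{-Cj}$ on $|v|=\varrho$.
There~\eqref{eq:spr} gives $|c_k|\le Cj^{a(e-k)}$. The maximum principle
proves the stated bound, so $c_k\in\C[\Gamma]$. Finally,
apply~\eqref{eq:down} to $\mathbf U_e+\sum_{k<e}c_k\mathbf U_k=0$.
\end{proof}

\begin{corollary}\label{cor:fibre}
Let $g$ be holomorphic and moderate on $\Yh$, and let $u_0$ be
admissible. If $g$ is bounded on $\Lambda(u_0)$, it takes only finitely
many values there. If $g=O(1/(1+|v|))$ on $\Lambda(u_0)$, it vanishes on
$\Lambda(u_0)$.
\end{corollary}

\begin{proof}
For $a=0$, the $c_k$ are constant on each of the finitely many components
$\Gamma$. This proves the first assertion. In the second case, it follows
that $g$ has finite support on $\Lambda(u_0)$. Regular functions
interpolate arbitrary values on a finite set, so a null function with
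finite support is zero. Apply this to $c(\eta_0,s_{\sigma_0},1)$.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:auxiliary}

\subsection{Proof of Lemma~\ref{lem:relations}}\label{sec:proof-relations}

We first show that, for each cell $\tau$ of dimension $k<N$,
\begin{equation}\label{eq:vanishing}
 H^j(X,\mathcal L_\tau)=0,\qquad j\ge N-k.
\end{equation}
We use the following form of the Kawamata--Viehweg theorem
\cite[\S5]{EV}. Let $A$ be a nef $\Q$-divisor of numerical dimension $k$
on a smooth projective $n$-fold in characteristic zero, and suppose that
its fractional part has simple normal crossing support. Then
$H^j(K+\lceil A\rceil)=0$ for $j>n-k$, where $K$ is the canonical
divisor.

Let $m_1,\dots,m_k\in\Z^N$ span the direction space of $\tau$. Choose a
log resolution $\pi:X'\to X$ on which each $w^{m_i}$ is a morphism to
$\mathbb P^1$. Define $\mathcal L'_s$ on $X'$ by the same formula as
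$\mathcal L_s$. For rational $s$, the divisor $\lceil D_s\rceil-D_s$ has
normal crossings and coefficients in $[0,1)$, so its multiplier ideal is
trivial. Local vanishing \cite[Theorem~9.4.1]{Laz} gives
$R\pi_*\mathcal L'_s=\mathcal L_s$.

Let $A$ be the sum of the polar divisors of the $w^{m_i}$ on $X'$.
By~\eqref{eq:minimal}, it is nef of numerical dimension $k$ on every
geometric component. The coefficient of $\pi^*D_s$ along each component
of $A$ is a nonconstant function of $s\in\tau$. Choose a rational
$s\in\tau$ for which none of these coefficients is an integer. For small
rational $\lambda>0$,
\[
 \lceil\pi^*D_s+\lambda A\rceil=\lceil\pi^*D_s\rceil.
\]
Since $D_s$ is numerically trivial,~\eqref{eq:vanishing} follows.

If $\tau$ is a face of $\tau'$, then
$\mathcal L_\tau\subset\mathcal L_{\tau'}$. Orient the cells, giving all
chambers the standard orientation. For a bounded open union of cells
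$\Omega$, these inclusions and the incidence signs define a complex
\[
 \mathcal C^0(\Omega)\to\dots\to\mathcal C^N(\Omega),\qquad
 \mathcal C^k(\Omega)=\bigoplus_{\tau\subset\Omega,\ \dim\tau=k}
 \mathcal L_\tau .
\]
If $\Omega$ is convex, summation makes this complex a resolution of
$\mathcal L(\Omega)=\sum_{\sigma\subset\Omega}\mathcal L_\sigma$.

Indeed, let $y_i$ be local equations of the components $D_i$ through a
point of $X$, and trivialize $K_X$ there. The complex is obtained by flat
base change from a complex of monomial modules over $\K[y]$. The Laurent
monomial $y^\alpha$ belongs to $\mathcal L_s$ exactly when
$\langle s,\gamma_{D_i}\rangle>-\alpha_i-1$ for all $i$. These
inequalities cut out an open convex subset of $\Omega$, and the part of
degree $\alpha$ computes its compactly supported cohomology. If the
subset is nonempty, this cohomology is one copy of $\K$ in degree $N$,
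identified by summation. This proves exactness.

Write $\mathbb H^i(\Omega)$ for the hypercohomology of the truncated
complex $\mathcal C^0(\Omega)\to\dots\to\mathcal C^{N-1}(\Omega)$.
By~\eqref{eq:vanishing}, $\mathbb H^N(\Omega)=0$ for every $\Omega$. For
convex $\Omega$, let $\mathcal R(\Omega)$ be the kernel of
$\mathcal C^N(\Omega)\to\mathcal L(\Omega)$. Then
\begin{equation}\label{eq:hyper}
 H^1(X,\mathcal R(\Omega))=\mathbb H^N(\Omega)=0,\qquad
 \mathbb H^{N-1}(\Omega)=\Bigl\{(\eta_\sigma)\in
 \bigoplus_{\sigma\subset\Omega}E_\sigma:\sum_\sigma\eta_\sigma=0\Bigr\}.
\end{equation}

The form $\bigwedge_{j<N}dw_j/w_j$ is nonzero by~\eqref{eq:minimal}, and
has at most simple poles. At a given point of $X$, put $s_j=-1/2$ if
$w_j=\infty$ there, and $s_j=1/2$ otherwise. Then
$\langle s,\gamma_D\rangle>0$ for every $D$ through the point. The form
is therefore a section of $\mathcal L((-1,1)^N)$. By the first identity
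in~\eqref{eq:hyper}, it is a sum of elements of the spaces $E_\sigma$.
Hence some $E_{\sigma_0}$ contains a form $\eta_0\ne0$.

Let $\St\tau$ be the union of the cells whose closures contain $\tau$. It
is open and convex. We claim that $\mathbb H^{N-1}(\Omega)$ is spanned by
the images of $\mathbb H^{N-1}(\St\tau)$, $\tau\subset\Omega$. This is
trivial if $\Omega$ contains only chambers. Otherwise take
$\tau\subset\Omega$ of minimal dimension $k$. There are compatible exact
sequences
\begin{gather*}
 \mathbb H^{N-1}(\Omega\setminus\tau)\to\mathbb H^{N-1}(\Omega)
 \to H^{N-1-k}(X,\mathcal L_\tau),\\
 \mathbb H^{N-1}(\St\tau)\to H^{N-1-k}(X,\mathcal L_\tau)
 \to\mathbb H^N(\St\tau\setminus\tau)=0.
\end{gather*}
The claim follows by induction on the number of cells.

Take for $\Omega$ a large open cube with integer vertices. The forms
$f_mw^m\eta_0\in E_{\sigma_0-m}$ sum to zero, so they define an element
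of $\mathbb H^{N-1}(\Omega)$. Write it as a sum of elements
$(\eta_{l,\sigma})_\sigma\in\mathbb H^{N-1}(\St\tau_l)$, and choose
$s^l\in\tau_l$. This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:multiplier}}\label{sec:proof-multiplier}

The forms $\omega_\eta$ can be large where $Y$ is singular or nearly
singular. Small regions of this kind are avoided by the choice of
$\mathcal G$. Long regions follow fibres of finitely many polynomials,
and we compensate for them by functions of one variable. A last factor
removes the remaining poles.

After shrinking $Z^0$, the variety $X$ and its normal crossing divisor
extend to a smooth projective family over $Z^0$, and the given forms have
no vertical poles. The order of $w^s\eta$ along each divisor is greater
than $-1$. Hence $w^s\eta\wedge du\wedge dv$ is square integrable on the
part of $W$ over any compact subset of $Z^0$.

\smallskip
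\noindent\emph{Step 1: the degenerate fibres.}
Put $B=\{f=\nabla_uf\cdot\nabla_vf=0\}$. Its generic fibre has
codimension at least two in $T$. For $\nu\in\R^N$, let $\ini_\nu g$ be
the sum of the terms of $g$ whose exponents maximize
$\langle m,\nu\rangle$.

Dehomogenize a universal Gr\"obner basis for the projective closure of
the generic fibre of $B$. Initial ideals preserve Hilbert functions
\cite[Chapter~1]{Sturmfels}. After shrinking $Z^0$, we thus obtain
finitely many polynomials $g_i$ that vanish on $B$, such that every fibre
of each of the finitely many sets
\[
 B_\nu=\{\ini_\nu g_i=0\text{ for all }i\}\subset Z^0\times T
\]
has codimension at least two in $T$. We also arrange that the nonzero
coefficients of $f$ and of the $g_i$ have no zeros or poles on $Z^0$.

For each nonzero difference $m$ of exponents of some $g_i$, choose $t$ as
in~(P) with $q_m\in\C[t]$. Put $M_t=\{m\in\Z^N:q_m\in\C[t]\}$, and let
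$p_t:T\to T_t=\operatorname{Hom}(M_t,\C^*)$ be the projection. Shrink
$Z^0$ so that the nonempty fibres of each $t$ are irreducible, and
$dt\wedge dq_m$ has no zero for the differences $m\notin M_t$.

Let $B_{\nu,t}\subset\C\times T_t$ be the Zariski closure of the set of
$(c,a)$ with
\[
 \varnothing\ne(Z^0\cap\{t=c\})\times p_t^{-1}(a)\subset B_\nu .
\]
It has codimension at least two. Fix coordinates on each $T_t$, and put
\[
 \delta_{\nu,t}(c,a)=\min\Bigl\{1,\inf_{(c',a')\in B_{\nu,t}}
 \bigl(|c-c'|+|a'/a-\mathbf 1|\bigr)\Bigr\},\qquad
 \delta(z,w)=\min_{\nu,t}\delta_{\nu,t}(t(z),p_t(w)).
\]
The function $\delta$ is continuous and semialgebraic.

We claim that, for a germ $\gamma\subset Z^0$ of an irreducible analytic
curve and $a\in T$,
\begin{equation}\label{eq:curves}
 (z,ae^{q(z)})\in B_\nu\text{ on }\gamma\quad\Longrightarrow\quad
 (t(z),p_t(ae^{q(z)}))\in B_{\nu,t}\text{ on $\gamma$, for some }t.
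\end{equation}
Since $\dim B_\nu\le N$, theorem~(A) shows that some $q_m$ with $m\ne0$
is constant on $\gamma$. So $\gamma$ is algebraic. The linear
independence in~(A), applied to $\ini_\nu g_1$, allows us to take for $m$
a difference of exponents of $g_1$. Hence $\gamma$ lies in a fibre of one
of the chosen $t$.

Group the terms of each $\ini_\nu g_i$ by cosets of $M_t$. By linear
independence again, each group vanishes on $\gamma$, and hence on the
whole fibre. On a coset of $\ker p_t$, each group changes only by a
monomial factor. This proves~\eqref{eq:curves}.

\smallskip
\noindent\emph{Step 2: a bound in terms of $\delta$.}
Fix one of the pairs $(\eta,s)$. Put $\psi=|w^s\phi_\eta|$ on
$W\setminus B$, and $\psi=\infty$ on $B$. Let
$R(z)=2+|\zeta|+1/|\Delta|$. For a graph~\eqref{eq:charts} and numbers
$R_0\ge2$, $A\ge1$, let $S$ be the set of $z\in U(z_0)$ at which
\[
 (z,w(z))\in W,\qquad R\le R_0,\qquad\delta\ge1/R_0,\qquad\psi\ge A.
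\]
We claim that, for fixed $R_0$ and all sufficiently large $A$, neither
$\Rea u(S)$ nor $\Ima u(S)$ contains an interval of length $1/R_0$,
whichever graph is chosen.

Suppose that this fails for sets $S_j$, with $A=j$ and graphs
$w=c_je^{q(z)}$. Passing to a subsequence, the closures of the $S_j$
converge to a compact set $S_\infty\subset Z^0$ with $u(S_\infty)$
uncountable. We may also assume that, for each difference $m$ of
exponents of $f$ or of a $g_i$, the sequence $\log|c_j^m|$ is bounded or
tends to $\pm\infty$.

Let $\nu_j$ be the orthogonal projection of $\log|c_j|$ onto the
annihilator of the differences of the first kind. Then $c_j=a_je^{\nu_j}$,
and we may assume $a_j\to a\in T$. Put $\nu=\nu_{j_0}$ for a large $j_0$.
Translation by $e^{\nu_j}$ preserves $B_\nu$. After multiplication by
scalars, $g(z,c_jw)$ converges to $(\ini_\nu g)(z,aw)$ for $g=f$ and for
$g=g_i$.

The function $(\ini_\nu f)(z,ae^{q(z)})$ is not identically zero. It can
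vanish on a component of a fibre of $u$ for only countably many values of
$u$. Let $z_*\in S_\infty$ lie over any other value. We show that
$(z_*,ae^{q(z_*)})\in B_\nu$.

Use local coordinates $(u,v,\alpha)$ near $(z_*,0)$, where
$w=c_je^{q(z)+\alpha}$. Then $\nabla_v=\partial_v$ and
$\theta=d\alpha_1\wedge\dots\wedge d\alpha_N$. If the point is not in
$B_\nu$, a fixed polydisc in these coordinates misses $B$ for all large
$j$. By the choice of $z_*$, we can take this polydisc so that $W$ is
proper over its $(u,\alpha)$-factor for large $j$. This projection is
unramified off $B$, so $W$ is a union of graphs there.
By~\eqref{eq:omega}, the holomorphic function $w^s\phi_\eta$ has
uniformly bounded $L^2$ norm on each graph. The mean value inequality
bounds $\psi$ near $z_*$ independently of $j$. This contradicts
$z_*\in S_\infty$.

Thus $S_\infty$ meets the analytic set $\{z:(z,ae^{q(z)})\in B_\nu\}$ in
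uncountably many points. One of them, again denoted $z_*$, lies on a
curve in this set. By~\eqref{eq:curves} and invariance under
$e^{\nu_j}$, the function $\delta$ tends to zero along points of $S_j$
converging to $z_*$. This contradicts $\delta\ge1/R_0$ and proves the
claim.

By~(O), the claim holds with $A=R_0^K$, and the two projections of $S$
then have measure $O(1/R_0)$. For each $j\ge1$, cover $\{R\le2^j\}$ by
$O(2^{2Nj})$ sets $U(z_0)$. Use the graph $w=e^q$ and
$R_0=2^{(2N+1)j+j_1}$. Let $\mathcal G$ be the complement of all the
resulting projections, for all the pairs $(\eta,s)$ and for both $u$ and
$v$. For large $j_1$, its complement has measure less than $\varepsilon$.
At points of $\Yh$ where $u$ is good and $\Delta\delta\ne0$, we obtain
\begin{equation}\label{eq:polybound}
 |e^{\langle s,q\rangle}\omega_\eta|\le(R/\delta)^K|du|,
\end{equation}
and likewise for $v$.

\smallskip
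\noindent\emph{Step 3: auxiliary polynomials.}
Let $h:\C^d\to\C^{n'}$ be a polynomial map, and let
$\Sigma\subset\C^d\times(\C^*)^{n'}$ be algebraic of codimension at least
$d+1$. We claim that there are integers $k,M\ge1$, with $k/M$ arbitrarily
small, and a polynomial $G(z,w)\ne0$ of degree at most $k$ in $w$, such
that
\begin{equation}\label{eq:siegel}
 \operatorname{ord}_{z=c}G(z,ae^{h(z)-h(c)})\ge M
 \qquad\text{for all }(c,a)\in\Sigma.
\end{equation}

Let $I\subset\C(z)[w]$ be the ideal of the generic fibre of $\Sigma$. Put
$\nabla_i=\partial_{z_i}+\sum_j(\partial_{z_i}h_j)w_j\partial_{w_j}$.
These derivations do not raise the degree in $w$. Consider the $G$ all of
whose derivatives of order less than $j$ lie in $I$. On this space, the
maps $G\mapsto\nabla^\alpha G\bmod I$, $|\alpha|=j$, are $\C(z)$-linear.
Requiring $\nabla^\alpha G\in I$ for $|\alpha|<M$ therefore imposes
$O(M^dk^{n'-d-1})$ linear conditions on at least $k^{n'}/n'!$ unknowns.
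There is a nonzero solution with $M$ of order $k^{1+1/d}$.

Clear denominators, and multiply by the $M$th power of a nonzero
polynomial in $z$ that vanishes on the components of $\Sigma$ not
dominating $\C^d$. This gives~\eqref{eq:siegel}.

\smallskip
\noindent\emph{Step 4: a multiplier for $\delta$.}
Fix $\nu$ and $t$, and regard $t$ as a complex variable. We have
$p_t(e^q)=e^{h(t)}$, where the polynomials $h_i$ are linearly independent
over $\Q$ modulo constants. Let $d$ be their largest degree, and put
$\delta(t)=\delta_{\nu,t}(t,e^{h(t)})$. We construct an entire function
$\mu_{\nu,t}\not\equiv0$ such that
\begin{equation}\label{eq:onevar}
 |\mu_{\nu,t}(t)|\le C_\lambda e^{\lambda|t|^d}\delta(t)
 \qquad\text{for every }\lambda>0.
\end{equation}

For a polynomial $G(t,w)\ne0$, put $\widehat G(t)=G(t,e^{h(t)})$. Let
$\|G\|_t$ be the largest modulus at $w=e^{h(t)}$ of the monomials $w^m$
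occurring in $G$. Let $\ell_G(t)$ be the minimum of $1$ and the distance
from $t$ to the zeros of $\widehat G$. For $|t_0|\ge2$, put
$\mathbb D(t_0)=\{|t-t_0|<|t_0|^{-d}\}$. Then $\widehat G$ has a bounded
number of zeros in $\mathbb D(t_0)$, counted with multiplicity, and
\begin{equation}\label{eq:loj}
 |\widehat G(t_0)|\ge\bigl(\ell_G(t_0)/|t_0|\bigr)^K\|G\|_{t_0}.
\end{equation}
To see this, note that $\widehat G/\|G\|_{t_0}$ belongs to the definable
family
\[
 \sum_m\lambda_mG_m(t)e^{\langle m,h(t)-h(t_0)\rangle},\qquad
 t\in\mathbb D(t_0),\quad\max_m|\lambda_m|=1.
\]
No member vanishes identically, by~(A). The bound on zeros follows
from~(O), applied to the level sets. By compactness and Hurwitz's
theorem, the members with $|t_0|\le R_0$ and no zero within $R_0^{-d}$ of
$t_0$ are bounded away from zero at $t_0$. By~(O), the bound is at least
$R_0^{-K}$. This gives~\eqref{eq:loj}.

Fix a polynomial $\Phi\ne0$ vanishing on $B_{\nu,t}$. Then
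$|\widehat\Phi(t)|\le C(1+|t|)^K\|\Phi\|_t\,\delta(t)$, so~\eqref{eq:loj}
gives an integer $K_1$ with
\begin{equation}\label{eq:deltalow}
 \delta(t)\ge\bigl(\ell_\Phi(t)/|t|\bigr)^{K_1},\qquad|t|\ge2.
\end{equation}
Call a zero $t_0$ of $\widehat\Phi$ \emph{bad} if $|t_0|\ge2$ and
$\delta(t_0)\le e^{-\sqrt{|t_0|}}$. We show that there are $o(\varrho^d)$
bad zeros in $|t|\le\varrho$.

Take $G,k,M$ from Step~3 with $\Sigma=B_{\nu,t}$. For a large bad zero
$t_0$, choose $(c,a)\in B_{\nu,t}$ within $2e^{-\sqrt{|t_0|}}$ of
$(t_0,e^{h(t_0)})$, in the sense used to define $\delta$. On
$\mathbb D(t_0)$, the function $G(t,ae^{h(t)-h(c)})$ differs from
$\widehat G$ by at most $|t_0|^Ke^{-\sqrt{|t_0|}}\|G\|_{t_0}$. There is a
circle about $t_0$ in $\mathbb D(t_0)$ whose radius and whose distance
from the zeros of $\widehat G$ both exceed $|t_0|^{-d}/C$.
By~\eqref{eq:loj}, \eqref{eq:siegel} and Rouch\'e's theorem, $\widehat G$
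has at least $M$ zeros in $\mathbb D(t_0)$.

The overlap of these discs is bounded in terms of $\Phi$ alone. By
Jensen's formula, $\widehat G$ has at most $Ck\varrho^d$ zeros in
$|t|\le\varrho+1$ for large $\varrho$, with $C$ independent of $G$. The
number of bad zeros is therefore at most $C(k/M)\varrho^d+O_G(1)$. Since
$k/M$ is arbitrarily small, it is $o(\varrho^d)$.

The product $\mu_0(t)=\prod(1-(t/t_0)^{2d})$ over the bad zeros is thus
$O(e^{\lambda|t|^d})$ for every $\lambda>0$, and so is its derivative.
Put $\mu_{\nu,t}=P\mu_0^{K_1}$, where the polynomial $P$ has the same
zeros as $\widehat\Phi$ in $|t|\le2$, with multiplicity. Then
$\mu_{\nu,t}/\delta$ is locally bounded.

It remains to check~\eqref{eq:onevar} for large $t$. This is immediate if
$\delta(t)\ge e^{-\lambda|t|^d/2}$. Otherwise~\eqref{eq:deltalow} shows
that the nearest zero of $\widehat\Phi$ is exponentially close to $t$, so
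that zero is bad. Then $|\mu_0(t)|\le C_{\lambda'}e^{\lambda'|t|^d}
\ell_\Phi(t)$ for every $\lambda'>0$, and~\eqref{eq:deltalow}
gives~\eqref{eq:onevar}.

Each $t$ is integral over $\C[q]$, hence regular on $Z$, and
$|t|^d\le C(1+|\zeta|)$. The product $\mu_1=\prod_{\nu,t}\mu_{\nu,t}(t(z))$
therefore satisfies
\begin{equation}\label{eq:mu1}
 |\mu_1(z)|\le C_\lambda e^{\lambda|\zeta|}\delta(z,e^{q(z)})
 \qquad\text{for every }\lambda>0.
\end{equation}
It does not vanish identically on $Y$, because $Y$ is not algebraic.

\smallskip
\noindent\emph{Step 5: the remaining poles.}
Let $X^0\to W$ be the part of the resolution over $Z^0\times T$. It is
proper, and we may assume that it is an isomorphism over $W\setminus B$.
The graph of $e^q$ on $\Yh\cap\{\Delta\ne0\}$ lifts to $X^0$. Where
$\theta\ne0$ on $X^0$, the holomorphic form $\eta\wedge du\wedge dv$ is
locally $\beta\wedge\theta$ with $\beta$ holomorphic. So $\omega_\eta$
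has no pole there.

The zero set of $\theta$ has a closed algebraic image in $B$, of
dimension at most $N$. On a component of dimension $N$, the restriction
of $\theta$ is zero, so the map $we^{-q(z)}$ has rank less than $N$. A
general point of this component therefore lies on a curve in $B$ along
which $we^{-q}$ is constant. By~\eqref{eq:curves} with $\nu=0$, the
function $\delta$ vanishes on the component. Let $\Sigma$ be the closure
in $\C^2\times T$ of the other components. It has codimension at least
three. At each pole of $\omega_\eta$, either $\Delta\mu_1=0$ or
$(z,e^{q(z)})\in\Sigma$.

The orders of these poles are bounded. Write $\phi_\eta=A_1/A_2$ with
$A_1,A_2$ regular on $Z\times T$. A zero of $A_2(z,e^q)$ of order $j$ on
$\Yh$ gives $j$ nearby isolated points of $\{F=0,\ A_2=c\}$ for small
$c\ne0$. Their number is bounded by~(O) and~\eqref{eq:charts}. Let $K_2$
exceed both this bound and the exponent in~\eqref{eq:polybound}.

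We use the H\"ormander--Bombieri--Skoda theorem
\cite[Chapter~VIII, \S7]{DemBook}. If $\varphi$ is plurisubharmonic on
$\C^2$ and $e^{-\varphi}$ is integrable near $z_*$, there is an entire
function $\mu_2$ with
\[
 \mu_2(z_*)=1,\qquad
 \int_{\C^2}|\mu_2|^2e^{-\varphi}(1+|z|^2)^{-3}<\infty.
\]
Take $G,k,M$ from Step~3 for $\Sigma$ and $h=q$, with $k/M<1/2$. Put
$\varphi=(4/M)\log|G(z,e^{q(z)})|$. Over $\K$ we can write $G=f^jG'$ with
$j\le k$ and $f\nmid G'$. By Zariski density, $G'$ and $\nabla_vf$ are
nonzero over a general point $z_*\in Y$. Near this point $e^{-\varphi}$
is comparable to $|F|^{-4j/M}$, which is integrable.

If $(z_1,e^{q(z_1)})\in\Sigma$, then $e^{-\varphi}\ge|z-z_1|^{-4}/C$ near
$z_1$, and so $\mu_2(z_1)=0$. The mean value inequality on balls of
radius $(2+|z|)^{-K}$ gives
\[
 |\mu_2(z)|\le C(1+|z|)^Ke^{2k|q(z)|/M}.
\]
For large $K_3$, the function $\Delta^{K_3}\mu_2$ is therefore
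holomorphic on $\Yh$ and is $O((1+|\zeta|)^Ke^{2C_0k|\zeta|/M})$.

Choose $k/M$ so small that $2C_0K_2k/M<\varepsilon/2$, and put
$\mu=(\Delta^{K_3+1}\mu_1\mu_2)^{K_2}$. Then $\mu\not\equiv0$, and each
$\mu\omega_\eta$ is holomorphic. Remove a countable set from $\mathcal G$
so that good fibres avoid the zeros of $\Delta\mu_1$ on $\Yh$. The
required bounds follow from~\eqref{eq:polybound} and~\eqref{eq:mu1}.\qed

\section{Proofs of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:liouville}}\label{sec:proof-liouville}

\begin{proof}
Suppose first that $n=2$ and $Y$ is nondegenerate. Let $b$ be bounded and
holomorphic on $\Yh$, and fix an admissible value $u_1$. By
Corollary~\ref{cor:fibre}, some polynomial $P\ne0$ satisfies $P(b)=0$ on
$\Lambda(u_1)$. The zeros of $u-u_1$ are simple, so
\[
 g=\frac{P(b)}{u-u_1}
\]
is holomorphic on $\Yh$. It is moderate because $u_1$ is admissible. On
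each admissible fibre of $v$, it is $O(1/(1+|u|))$. By
Corollary~\ref{cor:fibre} with $u$ and $v$ exchanged, $g$ vanishes on all
these fibres. Uncountably many of them are nonempty, by the choice of
$\varepsilon$. Hence $P(b)\equiv0$, and $b$ is constant.

Suppose next that $n=2$ and $Y$ is degenerate. The algebraic case is
classical. Otherwise $Y$ satisfies an equation $f(z,e^{q(z)})=0$ with
$q_1,\dots,q_N\in\C[t]$ linearly independent over $\Q$ modulo constants,
and $t$ is nonconstant on $Y$. By~(A), the functions
$t,e^{q_1},\dots,e^{q_N}$ form a transcendence basis of $\C(x,y,e^q)$ on
$Y$. Thus $x$ and $y$ satisfy nontrivial polynomial equations whose
coefficients are entire functions of $t$.

It follows that $t$ is a finite proper map from the normalization of $Y$
over the complement of a closed discrete subset of $\C$. The elementary
symmetric functions of $b$ along its fibres are bounded, so they extend
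to $\C$ and are constant. Again $b$ is constant.

Finally, let $n>2$. Choose a point $p\in Y$ at which the set $\{F=0\}$ is
smooth, and a nonzero tangent vector to $Y$ at $p$. Take an affine plane
through $p$ that contains this vector and is transverse to $Y$. The
component through $p$ of the plane section of $\{F=0\}$ lies in $Y$, and
meets the singular locus of $Y$ in a discrete set. So $b$ defines a
bounded holomorphic function on its normalization, which is constant by
the case $n=2$. Thus $db=0$ at $p$. Such points are dense in the
connected manifold $Y_{\mathrm{reg}}$, so $b$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algebraic}}\label{sec:proof-algebraic}

\begin{proof}
Put $m=m_Y=L\deg\zeta$. After multiplication by a power of $\Delta$, we
may assume that $b$ is holomorphic on $\Yh$ and is $O((1+|\zeta|)^a)$ for
an integer $a\ge0$. Let $\mathcal P_d$ be the space of polynomials
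$P(u,v,\xi)$ of degree at most $d$ in each of $u,v$, and of degree at
most $m$ in $\xi$. Its dimension is $(m+1)(d+1)^2$.

Fix an admissible fibre of $u$ and a component $\Gamma$. Reduce
$P(u,v,b)$ on $\Lambda$ by the equation of Proposition~\ref{prop:fibre}.
The result is $\sum_{k<e}\rho_kb^k$, where $e\le L$ and
$\rho_k\in\C[\Gamma]$ is $O((1+|v|)^{d+am})$. Regular functions with this
growth form a space of dimension at most $(d+am)\deg(v|_\Gamma)+1$.
Summing over the components, vanishing of $P(u,v,b)$ on one admissible
fibre imposes at most $m(d+am+1)$ linear conditions on $\mathcal P_d$.

Put $J=d+am+1$, and choose distinct admissible values $u_1,\dots,u_J$.
For large $d$, we have $mJ^2<(m+1)(d+1)^2$. Some nonzero
$P\in\mathcal P_d$ therefore vanishes on all these fibres. The function
\[
 g=\frac{P(u,v,b)}{(u-u_1)\cdots(u-u_J)}
\]
is holomorphic and moderate. On each admissible fibre of $v$, it is
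$O(1/(1+|u|))$. As in the preceding proof, Corollary~\ref{cor:fibre}
gives $g\equiv0$. Since $Y$ is not algebraic, $P$ involves $\xi$. Thus
$b$ has degree at most $m$ over $\C(u,v)\subset\C(x,y)$.
\end{proof}

\section{Further consequences and questions}\label{sec:further}

\subsection{Images under entire maps}

No condition on the growth of $G$ is needed in the next statement.

\begin{corollary}\label{cor:dense}
Let $F\not\equiv0$ be an exponential polynomial and $G$ an entire
function on $\C^n$. Then $G(\{F=0\})$ is countable or contains a dense
open subset of $\C$. If $n=2$ and $dF\wedge dG\not\equiv0$, the map
$(F,G):\C^2\to\C^2$ has dense image.
\end{corollary}

\begin{proof}
If $G$ is constant on each of the countably many components of $\{F=0\}$,
the image is countable. Suppose that $G$ is nonconstant on a component
$Y$. Then $G(Y_{\mathrm{reg}})$ is open. If it missed a disc centred at
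$c$, the function $1/(G-c)$ would contradict Theorem~\ref{thm:liouville}.

For the second assertion, discard countably many values $c$, so that
$\{F=c\}$ is nonempty and none of its components lies in
$\{dF\wedge dG=0\}$. Then $G$ is nonconstant on these components, and the
preceding argument applies to $F-c$.
\end{proof}

In particular, if a Fatou--Bieberbach map of $\C^2$ omits an open set,
neither of its coordinates is an exponential polynomial.

\subsection{Further questions}

Does Theorem~\ref{thm:liouville} hold for analytic sets defined by
several exponential polynomials? After adding variables, this question
includes equations with nested exponentials. Our proof uses codimension
one in Section~\ref{sec:fibres}, where the points of a fibre lie on an
algebraic curve, and in Step~4 of Section~\ref{sec:proof-multiplier},
where the multiplier depends on a single variable.

Are bounded harmonic functions on the curves of
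Theorem~\ref{thm:algebraic} also constant? The proof of
Proposition~\ref{prop:fibre} relies on taking powers of a holomorphic
function, and gives no information about this.

\end{document}
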